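\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ot}{\tilde O}
\newcommand{\HAM}{\texttt{HAM}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Doing Without Probability: Approximating the Hamming Distance\\ by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopelowitz and Porat (FOCS 2015) proved that the Hamming distances between a pattern of length $m$ and all locations of a text of length $n$ can be $(1\pm\epsilon)$-approximated, with high probability, in $O(\frac n\epsilon\log\frac1\epsilon\log n\log m\log|\Sigma|)$ time. We give a short proof that uses no probability. Our algorithm keeps a single projection of the alphabet and improves it greedily. One counting inequality yields both its accuracy and its number of rounds.

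The result is stronger than the original theorem: the algorithm is deterministic and takes $O(\frac n\epsilon\log^2 m\log|\Sigma|)$ time. The previous deterministic bounds were $\ot(n/\epsilon^2)$ and, by a much longer argument, $nm^{o(1)}/\epsilon$. Our proof is not shorter than the randomized one that Kopelowitz and Porat later gave (SOSA 2018). It simplifies that proof only in the sense of removing all of its probabilistic steps.
\end{abstract}

\section{Introduction}\label{sec:intro}
A basic task in string matching is to compare a pattern $P$ of length $m$ with every window of a text $T$ of length $n\ge m$, where both strings are over an alphabet $\Sigma$. Write $\HAM(X,Y)$ for the number of positions at which two strings of equal length differ. Fischer and Paterson~\cite{FP74} computed this distance for all windows using one convolution per character, and Abrahamson~\cite{Abr87} obtained $\ot(n\sqrt m)$ time for arbitrary alphabets.

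Much faster algorithms exist if a small relative error is allowed. Index strings from $0$. For each \emph{location} $0\le j\le n-m$, let $T_j=T[j,\ldots,j+m-1]$ and $d_j=\HAM(T_j,P)$. The \emph{pattern-to-text approximate Hamming distance problem} asks, given $T$, $P$ and $\epsilon>0$, for values $\delta_j$ with $(1-\epsilon)d_j\le\delta_j\le(1+\epsilon)d_j$ for all $j$.

Karloff~\cite{Kar93} solved this problem in $\ot(n/\epsilon^2)$ time. The main theorem of Kopelowitz and Porat~\cite{KP15} is that it can be solved with high probability in $O(\frac n\epsilon\log\frac1\epsilon\log n\log m\log|\Sigma|)$ time. Their proof combines a variance calculation, sparse recovery of heavy pairs of characters, and a special family of hash functions.

\paragraph{Later randomized algorithms.}
The simplest known proof of that theorem is also due to Kopelowitz and Porat~\cite{KP18}. It is the work closest to ours, and we recall it in Section~\ref{sec:KP}. More involved methods achieve $\ot(n/\epsilon^{0.93})$ time~\cite{CJVX23}, $\ot(n/\epsilon^{2/3})$ time~\cite{FKN26} and, for $n=2m$, expected time $\ot(n+1/\epsilon^2)$~\cite{Uzn26}.

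\paragraph{The obstacle -- removing the randomness.}
Karloff derandomized his $\ot(n/\epsilon^2)$ algorithm, and for about thirty years no better deterministic dependence on $\epsilon$ was known. Fischer, Jin and Xu~\cite{FJX25} then reached $nm^{o(1)}/\epsilon$ time. They reduce the problem to strings with few runs and apply a deterministic algorithm for approximate 3SUM counting. We know of no earlier deterministic $\ot(n/\epsilon)$ bound; see the overview in~\cite{FKN26}.

\subsection{Our result and technique.}
We prove the following theorem. Logarithms in time bounds are taken to be at least $1$.

\begin{theorem}\label{thm:main}
A deterministic algorithm computes values $\delta_j$ with $(1-\epsilon)d_j\le\delta_j\le d_j$, for all locations $j$, in $O(\frac n\epsilon\log^2m\log|\Sigma|)$ time.
\end{theorem}

Since $m\le n$, this implies the main theorem of~\cite{KP15} for all values of the parameters. The only black box in the proof is the FFT.

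\paragraph{The idea.}
Projecting $\Sigma$ to $O(1/\epsilon)$ values hides some mismatches and creates none. We compare the current projection with a short list of neighboring projections. If the neighbors reveal few additional mismatches at a location on average, then few are hidden there, and the location is finished. At every other location the average neighbor reduces the number of hidden mismatches by a constant factor. So the best neighbor reduces their total by a constant factor, and $O(\log m)$ rounds suffice.

\paragraph{What is simpler, and what is not.}
Unlike~\cite{KP15}, the proof has no variance bounds, heavy hitters, sparse recovery or limited independence. Unlike~\cite{FJX25}, it needs neither the structure of strings nor 3SUM counting. Compared with~\cite{KP18}, it drops random hashing, Markov's inequality, independent repetition and the union bound. In their place it needs a greedy loop and a textbook binary code. If only a randomized algorithm is wanted and simplicity is measured by length, then~\cite{KP18} remains the simplest proof we know, and we have not improved on it.

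\paragraph{Borrowed ideas.}
The projection to $O(1/\epsilon)$ values and its one-sided error come from~\cite{KP18}. Replacing random binary projections by the coordinates of a code goes back to Karloff~\cite{Kar93}, and our code is Varshamov's~\cite{Var57}. Picking a candidate that is at least as good as the average is the basic step of the method of conditional expectations. For additive problems, hash functions have been built in greedy stages before~\cite{CL15,FKP24}, in~\cite{FKP24} with candidates scored by FFT. What we believe to be new is the local search itself, in which one inequality supplies both the stopping rule and the progress bound.

\section{Preliminaries}\label{sec:prelim}
A \emph{projection} is a map $h:\Sigma\to\Z_k=\{0,\ldots,k-1\}$, applied to strings character by character. A \emph{mismatch} at location $j$ is an index $i$ with $T[j+i]\ne P[i]$. It is \emph{hidden} by $h$ if $h(T[j+i])=h(P[i])$, and \emph{visible} otherwise. Equal characters have equal images, so the numbers of visible and hidden mismatches are
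\[
x_j(h)=\HAM(h(T_j),h(P))\qquad\text{and}\qquad \ell_j(h)=d_j-x_j(h)\ge0 .
\]

\paragraph{Convolutions.}
We use the word RAM with $\Theta(\log n)$-bit words, where a character fits in a word. As in~\cite{FP74,KP15,KP18}, all locations are treated together by the FFT.

\begin{theorem}[FFT]\label{thm:FFT}
The product over the integers of two polynomials with coefficients in $\{0,1\}$ and degree at most $N=n^{O(1)}$ can be computed in $O(N\log N)$ time.
\end{theorem}

\paragraph{Standard reductions.}
We may assume $1/m\le\epsilon<1$. For smaller $\epsilon$, direct comparison takes $O(nm)=O(n/\epsilon)$ time, and for larger $\epsilon$ we output zeros.

Divide the locations into at most $n/m$ groups of at most $m$ consecutive locations. Each group is a separate instance whose text is shorter than $2m$. By sorting, in $O(m\log m)$ time, we rename the characters of an instance so that its alphabet has size $\sigma\le\min(|\Sigma|,3m)$. The case $\sigma=1$ is trivial. Thus in Sections~\ref{sec:algo}--\ref{sec:code} there are at most $m$ locations, the alphabet has size $2\le\sigma\le3m$, and the goal is $O(\frac m\epsilon\log^2m\log\sigma)$ time.

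\section{Kopelowitz and Porat's Simple Algorithm}\label{sec:KP}
We recall the argument of~\cite{KP18} for comparison; our proof does not rely on it. Choose a uniformly random projection $h$ with $k=\lceil2/\epsilon\rceil$, and compute all $x_j(h)$ with $k$ convolutions. The expectation of $\ell_j(h)$ is at most $\epsilon d_j/2$. By Markov's inequality, $\ell_j(h)\le\epsilon d_j$ with probability at least $\frac12$. By a union bound, the largest value seen in $O(\log n)$ independent trials is accurate at every location with high probability.

One could remove the randomness by trying all members of a family in which each pair of distinct characters collides for at most an $\epsilon$ fraction of the members. When $|\Sigma|>k$, some pair collides under some member, so the family has at least $1/\epsilon$ members. Trying them one by one brings back the factor $1/\epsilon^2$. We avoid this by choosing projections adaptively and evaluating $k$ of them for the price of one.

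\section{The Local Search Algorithm}\label{sec:algo}
From now on $k=\lceil40/\epsilon\rceil$, so $k\le40m$. For a projection $h$, a map $g:\Sigma\to\{0,1\}$ and $s\in\Z_k$, let $h+sg$ be the projection $u\mapsto(h(u)+s\,g(u))\bmod k$. We need two routine lemmas. The first is a single polynomial multiplication (Section~\ref{sec:eval}), and the second is the construction of a good binary code (Section~\ref{sec:code}).

\begin{lemma}\label{lem:eval}
Given $h$ and $g$, the values $x_j(h+sg)$ for all locations $j$ and all $s\in\Z_k$ can be computed in $O(km\log m)$ total time.
\end{lemma}

\begin{lemma}\label{lem:code}
In $O(\sigma\log^2\sigma)$ time one can tabulate $L=2\lceil\log_2\sigma\rceil$ maps $g_1,\ldots,g_L:\Sigma\to\{0,1\}$ such that, whenever $u\ne v$, we have $g_t(u)\ne g_t(v)$ for at least $L/10$ indices $t$.
\end{lemma}

The \emph{neighbors} of $h$ are the $kL$ projections $h+sg_t$ with $s\in\Z_k$ and $1\le t\le L$, counted with multiplicity. They include $h$ itself. The \emph{gain} $G_j(h)$ is the average of $x_j(h')-x_j(h)$ over all neighbors $h'$ of $h$. The algorithm appears in Figure~\ref{fig:alg}.

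\begin{figure}[ht]
\centering
\begin{tabular}{rl}
\multicolumn{2}{l}{\textsc{Local-Search}$(T,P,\epsilon)$}\\
1 & $h\leftarrow$ the zero map; \ $J\leftarrow$ the set of all locations\\
2 & \textbf{while} $J\ne\emptyset$\\
3 & \qquad compute $x_j(h')$ for all $j\in J$ and all neighbors $h'$ of $h$\\
4 & \qquad \textbf{for} each $j\in J$ with $G_j(h)\le x_j(h)/k$: \ output $\delta_j=x_j(h)$ and delete $j$ from $J$\\
5 & \qquad $h\leftarrow$ a neighbor $h'$ of $h$ that maximizes $\sum_{j\in J}x_j(h')$
\end{tabular}
\caption{The deterministic algorithm.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:key}
For every projection $h$ and every location $j$,
\[
\ell_j(h)\le 40\,\max\{G_j(h),\ x_j(h)/k\}.
\]
\end{lemma}
\begin{proof}
Consider a mismatch at $j$, between characters $u\ne v$. If $g_t(u)=g_t(v)$, then adding $sg_t$ to $h$ does not change whether it is hidden. If $g_t(u)\ne g_t(v)$, then $h+sg_t$ hides it for exactly one $s$. So a visible mismatch is hidden by at most a $\frac1k$ fraction of the neighbors, and a hidden mismatch is visible under at least a $\frac1{10}(1-\frac1k)\ge\frac1{20}$ fraction of them. Summing over the mismatches gives $G_j(h)\ge\ell_j(h)/20-x_j(h)/k$. Equivalently, $\ell_j(h)\le20\,(G_j(h)+x_j(h)/k)$, which implies the claim.
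\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Accuracy.} When line~4 deletes $j$, the maximum in Lemma~\ref{lem:key} is $x_j(h)/k$. Hence
\[
0\le d_j-\delta_j=\ell_j(h)\le 40\,x_j(h)/k\le\epsilon d_j .
\]

\emph{Number of rounds.} Let $\Phi=\sum_{j\in J}\ell_j(h)$. This is a nonnegative integer, it is initially at most $m^2$, and line~4 does not increase it. For each $j$ that survives line~4, the maximum in Lemma~\ref{lem:key} is $G_j(h)$, so $G_j(h)\ge\ell_j(h)/40$. The best neighbor is at least as good as the average one, so line~5 decreases $\Phi$ by at least
\[
\sum_{j\in J}G_j(h)\ge\Phi/40 .
\]
Therefore $\Phi=0$ after $O(\log m)$ rounds. Any $j$ still in $J$ then has $x_j(h)=d_j$ and so $G_j(h)\le0$. The next round deletes it.

\emph{Time.} The maps $g_t$ are built once, in $O(m\log m\log\sigma)$ time. In each round, line~3 applies Lemma~\ref{lem:eval} $L$ times, and lines~4 and~5 take $O(kLm)$ time. The total is $O(kLm\log^2m)=O(\frac m\epsilon\log^2m\log\sigma)$, which is the goal set in Section~\ref{sec:prelim}.
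\end{proof}

\section{Computing $x_j(h+sg)$}\label{sec:eval}
\begin{proof}[Proof of Lemma~\ref{lem:eval}]
In the product
\[
\Bigl(\sum_{p}X^{p}\,Y^{h(T[p])}Z^{g(T[p])}\Bigr)\Bigl(\sum_{i}X^{-i}\,Y^{-h(P[i])}Z^{-g(P[i])}\Bigr),
\]
the coefficient of $X^jY^yZ^z$ counts the indices $i$ with $h(T[j+i])-h(P[i])=y$ and $g(T[j+i])-g(P[i])=z$. Here $|y|<k$ and $|z|\le1$, so the Kronecker substitution $Y=Z^3$, $X=Z^{6k}$ keeps distinct monomials distinct. After multiplying the second factor by $Z^{6km}$, we have two polynomials in $Z$ of degree $O(km)$ with coefficients in $\{0,1\}$. Since $k\le40m$, Theorem~\ref{thm:FFT} gives their product in $O(km\log m)$ time.

Let $N_j(r,z)$ be the sum of the coefficients of $X^jY^yZ^z$ over the at most two values $y\equiv r\pmod k$ with $|y|<k$. Two aligned characters have the same image under $h+sg$ exactly when their differences satisfy $y+sz\equiv0\pmod k$. Thus each required value is obtained in constant time as
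\[
x_j(h+sg)=m-N_j(0,0)-N_j(-s,1)-N_j(s,-1).\qedhere
\]
\end{proof}

\section{Constructing the Code}\label{sec:code}
This is Varshamov's greedy construction~\cite{Var57}, included in order to verify the constant and the running time.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $b=\lceil\log_2\sigma\rceil$, so $L=2b$. Choose $w_1,\ldots,w_L\in\mathbb F_2^b$ in turn, each different from every sum of at most $L/10$ earlier vectors, including the empty sum. A choice always exists, because the number of such sums is at most
\[
\sum_{i\le L/10}\binom Li\le9^{L/10}\Bigl(1+\frac19\Bigr)^L<1.4^{L}<2^b .
\]
No nonempty set of at most $L/10$ of the $w_t$ sums to zero, since its last member would be the sum of the others. Hence distinct vectors of the subspace $C=\{c\in\mathbb F_2^L:\sum_tc_tw_t=0\}$ differ in more than $L/10$ coordinates. As $\dim C\ge L-b=b$, we can assign distinct vectors of $C$ to the $\sigma$ characters. Let $g_t(u)$ be coordinate $t$ of the vector assigned to $u$.

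Each $w_t$ is found in $O(2^bb)$ time by marking the forbidden sums in a table. Gaussian elimination gives a basis of $C$ in $O(b^3)$ time, and listing $\sigma$ vectors of $C$ takes $O(\sigma b^2)$ time. Since $2^b<2\sigma$, the total is $O(\sigma\log^2\sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr87}
K.~Abrahamson. Generalized string matching. \emph{SIAM J. Comput.}, 16(6):1039--1051, 1987.

\bibitem{CJVX23}
T.~M. Chan, C.~Jin, V.~Vassilevska Williams, and Y.~Xu. Faster algorithms for text-to-pattern Hamming distances. In \emph{FOCS}, 2023. arXiv:2310.13174.

\bibitem{CL15}
T.~M. Chan and M.~Lewenstein. Clustered integer 3SUM via additive combinatorics. In \emph{STOC}, 2015.

\bibitem{FP74}
M.~J. Fischer and M.~S. Paterson. String-matching and other products. In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, pages 113--125, 1974.

\bibitem{FJX25}
N.~Fischer, C.~Jin, and Y.~Xu. New applications of 3SUM-counting in fine-grained complexity and pattern matching. In \emph{SODA}, 2025. arXiv:2410.20764.

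\bibitem{FKP24}
N.~Fischer, P.~Kaliciak, and A.~Polak. Deterministic 3SUM-hardness. In \emph{ITCS}, 2024.

\bibitem{FKN26}
N.~Fischer, Y.~Kirkpatrick, and V.~Nakos. Faster approximate text-to-pattern Hamming distances via near-optimal sumset estimation. arXiv:2611.05725, 2026.

\bibitem{Kar93}
H.~Karloff. Fast algorithms for approximately counting mismatches. \emph{Inform. Process. Lett.}, 48(2):53--60, 1993.

\bibitem{KP15}
T.~Kopelowitz and E.~Porat. Breaking the variance: Approximating the Hamming distance in $\ot(1/\epsilon)$ time per alignment. In \emph{FOCS}, pages 601--613, 2015. arXiv:1512.04515.

\bibitem{KP18}
T.~Kopelowitz and E.~Porat. A simple algorithm for approximating the text-to-pattern Hamming distance. In \emph{SOSA}, OASIcs 61, pages 10:1--10:5, 2018.

\bibitem{Uzn26}
P.~Uzna\'nski. Approximating text-to-pattern Hamming distances via sparse colored convolution. arXiv:2612.08411, 2026.

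\bibitem{Var57}
R.~R. Varshamov. Estimate of the number of signals in error correcting codes. \emph{Dokl. Akad. Nauk SSSR}, 117:739--741, 1957.

\end{thebibliography}

\end{document}
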